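\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\title{Critical gravity waves without logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critical Gravity in $D\geq4$ dimensions has exact anti-de Sitter waves with
logarithmic fall-off, and forbidding the logarithms is commonly expected to leave
only its Einstein modes. We show that this expectation fails in the non-linear
theory. First, the waves are extended to a closed-form family that realizes the
Proca modes of the linearized theory and has non-Einstein members with no
logarithms. Next, the log-free solutions with spherical, planar or hyperbolic
symmetry are classified near the boundary: the mass parameter is replaced by an
arbitrary function of time. Finally, we prove that there are non-Einstein vacuum
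black holes which are smooth on and outside their horizons and obey the boundary
conditions of General Relativity at all times. In four dimensions they interpolate
between Schwarzschild--AdS black holes of any two sufficiently close masses. For
$D\geq5$ they are deformations of the massless hyperbolic black hole.
\end{abstract}

\section{Critical gravity and its log-free sector}

L\"u and Pope showed in \cite{LuPope} that four-dimensional gravity with a negative
cosmological constant and a Weyl-squared term has a special coupling at which the
massive graviton degenerates with the massless one. This theory, Critical Gravity,
was taken to $D>4$ in \cite{Deser}. The place of the massive graviton is taken by
the log-modes, which solve the linearized field equations about anti-de Sitter
(AdS) space but not the linearized Einstein equations, and which spoil unitarity
\cite{PR}.

Ay\'on-Beato, Giribet and Hassa\"{\i}ne \cite{AGH} realized log-modes as exact AdS
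waves in any dimension; see also \cite{AF,GGST}.\footnote{Wider classes of waves in
quadratic gravity are given in \cite{MP,GST,KMPP}. Their traceless Ricci tensor is
of pure radiation type, unlike that of the waves found below.} They left open
whether boundary conditions can consistently decouple the log-modes. The usual
proposal is to impose the fall-off of General Relativity \cite{HT}, and this is
expected to leave just the Einstein gravitons and black holes \cite{LLL,AP}.

There are known reasons for caution. The log-modes come in two kinds, spin-2 and
Proca, the latter having a linearized Einstein tensor of the form
$\nabla_{(\mu}A_{\nu)}$ \cite{BHRT}. Moreover, Johansson, Naseh and Zojer \cite{JNZ}
observed in $D=4$ that the asymptotic equations do not force the non-logarithmic
Fefferman--Graham coefficient to be conserved. However, a linearized or asymptotic
solution need not come from a regular spacetime. In three-dimensional chiral
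gravity the analogous modes \cite{GKP} develop logarithms at second order about
AdS$_3$ \cite{MSS}, and the exact non-Einstein solution of Comp\`ere, de Buyl and
Detournay \cite{CBD} has a singularity and closed timelike curves. In
four-dimensional Critical Gravity, Vaidya-type black holes are known \cite{MSP}, but
they are driven by a charged null fluid.

Here we show that the usual proposal does not decouple the non-Einstein modes, in
any $D\geq4$, even if regularity outside a horizon is required. Section
\ref{sec:waves} extends the waves of \cite{AGH} to the Proca sector. Section
\ref{sec:radial} constructs radial waves near the boundary, and section
\ref{sec:bh} continues them to regular vacuum black holes, which is the main
result. To our knowledge, regular non-Einstein vacuum black holes with time-dependent
log-free asymptotics had not been shown to exist in this theory.

\subsection{The theory in $D\geq4$ dimensions}

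We put $d=D-1$ and set the AdS radius to one. The critical theory considered in
\cite{AGH}, which for $D=4$ is that of \cite{LuPope}, has the action
\begin{equation}
I=\int d^Dx\sqrt{-g}\left(R+d(d-1)-\frac{C^2}{4(d-2)}\right),
\qquad C^2=C_{\alpha\beta\gamma\delta}C^{\alpha\beta\gamma\delta},
\label{action}
\end{equation}
where $C_{\alpha\beta\gamma\delta}$ is the Weyl tensor. Its field equations are
\begin{equation}
G_{\mu\nu}-\frac{d(d-1)}{2}g_{\mu\nu}=\frac{1}{d-2}\left[
\Big(\nabla^\alpha\nabla^\beta+\frac{R^{\alpha\beta}}{d-1}\Big)C_{\mu\alpha\nu\beta}
+\frac12C_{\mu\alpha\beta\gamma}C_\nu{}^{\alpha\beta\gamma}
-\frac18g_{\mu\nu}C^2\right].
\label{eom}
\end{equation}
Departures from the Einstein equations are measured by
$S_{\mu\nu}=R_{\mu\nu}+d\,g_{\mu\nu}$.

\subsection{Log-free boundary conditions}

Let $\bar g$ be a locally AdS metric, written in coordinates $(z,x^i)$ in which the
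boundary is at $z=0$ and $z^2\bar g$ is smooth and non-degenerate there. We call
$g$ \emph{log-free} if
\begin{equation}
g=\bar g+z^{d-2}h,\qquad h_{zi}=0,\qquad h\ \text{smooth up to } z=0 .
\label{bc}
\end{equation}
This implies the fall-off conditions of Henneaux and Teitelboim \cite{HT}, and it
excludes logarithms at every order in $z$. Throughout, $\theta$ denotes the
operator $z\partial_z$.

\section{Anti-de Sitter waves of Proca type}\label{sec:waves}

Consider the metrics
\begin{equation}
ds^2=\frac{1}{z^2}\left(H\,du^2+2\,du\,d\xi+dz^2+d\vec x^{\,2}\right),
\qquad H=\xi\,a(u,z)+b(u,z),
\label{wave}
\end{equation}
with $\vec x\in\mathbb R^{D-3}$. The waves of \cite{AGH} have $a=0$. The idea of
allowing a term linear in the null coordinate comes from the three-dimensional
solution of \cite{CBD}.

\subsection{The equations for the profile}

In terms of $\ell=du/z$, $e=dz/z$ and
$\Pi_{\mu\nu}=\ell_\mu e_\nu+e_\mu\ell_\nu$, one has
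\begin{equation}
\nabla_\mu\ell_\nu=\ell_\mu\big(e_\nu+\tfrac12za\,\ell_\nu\big),\qquad
\nabla_\mu e_\nu=e_\mu e_\nu-g_{\mu\nu}+\tfrac12(\theta H)\,\ell_\mu\ell_\nu ,
\label{frame}
\end{equation}
and
\begin{equation}
S_{\mu\nu}=\Psi\,\Pi_{\mu\nu}+\Phi\,\ell_\mu\ell_\nu,\qquad
\Psi=\tfrac12z\,\theta a,\qquad \Phi=-\tfrac12\theta(\theta-d)H .
\label{S}
\end{equation}
Thus $R=-d(d+1)$, and the scalars $S_{\mu\nu}S^{\mu\nu}$ and $C^2$ vanish. The
Bianchi identity gives
$\nabla^\beta C_{\mu\alpha\nu\beta}=\frac{d-2}{d-1}
(\nabla_\alpha S_{\mu\nu}-\nabla_\mu S_{\alpha\nu})$. After commuting derivatives,
(\ref{eom}) becomes
\begin{equation}
(\square+2)S_{\mu\nu}+\frac{d-1}{d-2}\Big(C_{\mu\alpha\nu\beta}S^{\alpha\beta}
+\tfrac12C_{\mu\alpha\beta\gamma}C_\nu{}^{\alpha\beta\gamma}\Big)
-\frac{d+1}{d-1}S_{\mu\alpha}S^\alpha{}_\nu=0 .
\label{eomS}
\end{equation}

The metric is conformal to the product of a scalar-flat three-metric and flat
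space. Its Weyl tensor is therefore the Kulkarni--Nomizu product of
$\Psi\Pi-\frac12z^2(\partial_z^2H)\,\ell\ell$ with $g_3-g/(d-1)$, where $g_3$ is the
$(u,\xi,z)$ block of $g$. Only $\Psi$ survives in the quadratic terms:
\begin{gather*}
S_{\mu\alpha}S^\alpha{}_\nu=\Psi^2\ell_\mu\ell_\nu,\qquad
C_{\mu\alpha\nu\beta}S^{\alpha\beta}=-\frac{2(d-2)}{d-1}\Psi^2\ell_\mu\ell_\nu,\\
C_{\mu\alpha\beta\gamma}C_\nu{}^{\alpha\beta\gamma}
=-\frac{2(d-2)(d-3)}{(d-1)^2}\Psi^2\ell_\mu\ell_\nu .
\end{gather*}
In every dimension they contribute $-4\Psi^2\ell_\mu\ell_\nu$ to (\ref{eomS}).

From (\ref{frame}) we get $\square\ell=-\ell$ and $\square e=-d\,e+\Psi\ell$, and then
\begin{align*}
(\square+2)(\Psi\Pi)&=\big[\theta(\theta-d)\Psi-(d+1)\Psi\big]\Pi
+\big[2\Psi^2-2za\Psi-4z\partial_u\Psi\big]\ell\ell,\\
(\square+2)(\Phi\,\ell\ell)&=2z(\partial_\xi\Phi)\,\Pi
+\big[\theta(\theta-d)\Phi+z^2(2\partial_u+a)\partial_\xi\Phi\big]\ell\ell .
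\end{align*}
By (\ref{S}), $z\partial_\xi\Phi=-(\theta-d-1)\Psi$. The $\Pi$ component of
(\ref{eomS}) is therefore $(\theta-1)(\theta-d-1)\Psi=0$, which also makes the part
of the $\ell\ell$ component linear in $\xi$ vanish. The field equations are thus
equivalent to
\begin{align}
\theta^2(\theta-d)\,a&=0,\label{eqa}\\
\theta^2(\theta-d)^2\,b&=-z^2\big[(2\partial_u+a)\,\theta(\theta-d+2)a+(\theta a)^2\big].
\label{eqb}
\end{align}

\subsection{Non-Einstein waves with no logarithms}

The general solution of (\ref{eqa}) is $a=a_0(u)+a_1(u)\log z+q(u)z^d$. A
reparametrization of $u$, with a compensating rescaling of $\xi$, removes $a_0$,
while $a_1$ changes the leading asymptotics. For $a=q(u)z^d$ the right-hand side of
(\ref{eqb}) is $-4d\,q'z^{d+2}-d(d+2)q^2z^{2d+2}$, and we obtain
\begin{equation}
H=q\,\xi z^d-\frac{d\,q'}{(d+2)^2}\,z^{d+2}
-\frac{d\,q^2}{4(d+1)^2(d+2)}\,z^{2d+2}
+c_0z^d+c_1z^d\log z+c_2\log z+c_3 ,
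\label{H}
\end{equation}
where $q$ and the $c_i$ are arbitrary functions of $u$. The term $c_3$ can be
absorbed in a shift of $\xi$.

For $q=0$ these are the logarithmic waves of \cite{AGH,AF,GGST}, which are Einstein
as soon as $c_1=c_2=0$. For $q\neq0$ this is no longer so. With $c_1=c_2=c_3=0$ the
metric obeys (\ref{bc}), and yet $\Psi=\frac d2\,q\,z^{d+1}\neq0$. To first order in
$q$, equations (\ref{frame}) and (\ref{S}) give
\begin{equation}
S_{\mu\nu}=2\nabla_{(\mu}A_{\nu)},\qquad A=\frac{d}{2(d+2)}\,q(u)\,z^d\,du .
\end{equation}
Hence (\ref{H}) is an exact realization of a Proca mode, and its non-linear
completion needs no logarithm.

These waves grow without bound in $\xi$ and in $z$, so one could still hope to
discard them by a regularity condition. We now turn to solutions for which that is
not possible.

\section{Radial waves in $D$ dimensions}\label{sec:radial}

Let $(\Sigma,\sigma)$ be a compact $(D-2)$-manifold of constant curvature
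$k=0,\pm1$, and take
\begin{equation}
g=\rho^{-2}(\gamma+\sigma),
\label{warp}
\end{equation}
where $\gamma$ is a two-dimensional Lorentzian metric and $r=1/\rho$ is the area
radius.\footnote{Extracting the conformal factor in this way is a known
simplification in quadratic gravity; see \cite{PPPS}.} From now on $\nabla_a$ and
$\square$ refer to $\gamma$, and $K$ is its Gaussian curvature.

\subsection{Reduction to two dimensions}

By local isotropy of $\sigma$, every non-trivial component of (\ref{eom}) is obtained
by varying $\gamma$ and $r$ in the action. Since
$C^2=\frac{4(d-2)}{d}\rho^4(K+k)^2$, the reduced action is $\int\sqrt{-\gamma}\,L$ with
\begin{equation}
L=r^{d-1}\big[2K+(d-1)(d-2)k\big]+d(d-1)\big[r^{d-3}(\nabla r)^2+r^{d+1}\big]
-\frac1d\,r^{d-3}(K+k)^2 .
\end{equation}
With $X=\frac12\partial L/\partial K$, its variations give
\begin{gather}
2d(d-1)\nabla^a\big(r^{d-3}\nabla_ar\big)=\partial L/\partial r,\label{varr}\\
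\nabla_a\nabla_bX-\gamma_{ab}\square X+\big(\tfrac12L-XK\big)\gamma_{ab}
=d(d-1)\,r^{d-3}\nabla_ar\nabla_br .\label{varg}
\end{gather}

We define the mass function $m$ by
\begin{equation}
(\nabla\rho)^2=1+k\rho^2-2m\rho^d ,
\label{m}
\end{equation}
and a scalar $\varphi$ by $X=\rho^{1-d}-(d-1)\varphi$. The definition of $\varphi$,
equation (\ref{varr}) and the trace of (\ref{varg}) are together equivalent to
\begin{align}
K&=-k+d(d-1)\rho^{d-3}\varphi,\label{E1}\\
\square\rho&=2k\rho-(d+1)m\rho^{d-1}-(d-1)\rho^{d-2}\varphi
+\tfrac12(d-1)(d-3)\rho^{2d-3}\varphi^2,\label{E2}\\
\square\varphi&=(d-1)\frac{\varphi-m\rho}{\rho^2}+2k\varphi
-\tfrac32(d-1)^2\rho^{d-3}\varphi^2 .\label{E3}
\end{align}
The traceless part of (\ref{varg}) is the constraint
\begin{equation}
Q_{ab}\equiv\big(\rho^{-d}\nabla_a\nabla_b\rho+\nabla_a\nabla_b\varphi\big)^{\rm traceless}=0 .
\label{Q}
\end{equation}

The reduced action is invariant under two-dimensional diffeomorphisms, so
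$\nabla^aQ_{ab}=0$ whenever (\ref{E1})--(\ref{E3}) hold. In null coordinates $x^\pm$
this says
\begin{equation}
\partial_-Q_{++}=0,\qquad\partial_+Q_{--}=0 .
\label{prop}
\end{equation}
It is therefore enough to impose each constraint at one point of each null line.

In the gauge $\gamma=e^{2\omega}(-dt^2+dz^2)$ we have
$K=-e^{-2\omega}(\partial_z^2-\partial_t^2)\omega$, and (\ref{E1})--(\ref{E3}) are
semilinear wave equations for $(\omega,\rho,\varphi)$. The Schwarzschild--AdS
metrics correspond to
\begin{equation}
e^{2\omega}=\frac{d\rho}{dz}=N_M(\rho)\equiv1+k\rho^2-2M\rho^d,\qquad
\varphi=M\rho,\qquad\rho|_{z=0}=0 ,
\label{static}
\end{equation}
with $M$ constant. They solve (\ref{E1})--(\ref{Q}) if $d=3$ or $M=0$. We write
$\bar\omega$ and $\bar\rho$ for the solution with $M=0$; thus $\bar\rho=\tan z$, $z$,
$\tanh z$ for $k=1,0,-1$.

\subsection{The log-free sector I: The power series}

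We look for solutions of the form
\begin{equation}
\omega=\bar\omega+z^dY_1,\qquad\rho=\bar\rho+z^{d+1}Y_2,\qquad\varphi=zY_3,
\label{Y}
\end{equation}
with $Y=(Y_1,Y_2,Y_3)$ smooth up to $z=0$. Such metrics obey (\ref{bc}). Conversely,
a metric (\ref{warp}) that obeys (\ref{bc}) has smooth null coordinates
$t\pm z+O(z^{d+1})$, and it takes the form (\ref{Y}) when these are used to define
the conformal gauge.

Substitution in (\ref{m}) gives
\begin{equation}
m=Y_1-(\theta+d+1)Y_2+z^2(\cdots),
\end{equation}
where the dots stand for a smooth function of $z$, $Y$, $\theta Y$ and $z\partial_tY$.
We multiply (\ref{E1}), (\ref{E2}) and (\ref{E3}) by $-z^{2-d}e^{2\omega}$,
$z^{1-d}e^{2\omega}$ and $ze^{2\omega}$, respectively, and use
$\bar\omega''=ke^{2\bar\omega}$ and $\bar\rho''=2k\bar\rho\,e^{2\bar\omega}$. The result is
\begin{equation}
P(\theta)Y-z^2\partial_t^2Y=z^2F(z,Y,\theta Y,z\partial_tY).
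\label{fuchs}
\end{equation}
Here $F$ is smooth wherever $z<1$ and $\rho/z>0$, including at $z=0$, and
\begin{equation}
P(s)=\begin{pmatrix}
(s+d)(s+d-1)&0&d(d-1)\\
d+1&(s+d+1)(s-1)&d-1\\
d-1&-(d-1)(s+d+1)&s^2+s-d+1
\end{pmatrix}.
\end{equation}
The determinant of this matrix is
\begin{equation}
\det P(s)=s^2(s-1)(s+d)^2(s+d+1).
\end{equation}
The double root $s=0$ is the degeneracy that would allow a logarithm.

Let $Y\sim\sum_{s\geq0}Y^{(s)}(t)z^s$. Equation (\ref{fuchs}) expresses $P(s)Y^{(s)}$
in terms of $Y^{(0)},\dots,Y^{(s-2)}$ and their time derivatives. So $Y^{(0)}$ and
$Y^{(1)}$ lie in the kernels of $P(0)$ and $P(1)$, and they determine all the other
coefficients. Both kernels are one-dimensional:
\begin{equation}
Y^{(0)}=M(t)\Big(-1,\,-\frac{2}{d+1},\,1\Big),\qquad
Y^{(1)}=c(t)\Big(-\frac{d-1}{d+1},\,
-\frac{1}{d+2}\Big[\frac{d-1}{d+1}+\frac{d-3}{d-1}\Big],\,1\Big).
\label{Y01}
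\end{equation}
The function $M(t)$ is the boundary value of $m$.

It remains to impose (\ref{Q}). With $\partial_\pm=\partial_z\pm\partial_t$, one has
$\nabla_\pm\nabla_\pm f=\partial_\pm^2f-2\partial_\pm\omega\,\partial_\pm f$ for any
scalar $f$. Inserting (\ref{Y}) we find
\begin{align}
Q_{\pm\pm}={}&\frac dz\big[(d+1)Y_2^{(0)}-2Y_1^{(0)}\big]
+(d+1)\big[(d+2)Y_2^{(1)}-2Y_1^{(1)}\big]+2Y_3^{(1)}\nonumber\\
&\pm2\,\partial_t\big[(d+1)Y_2^{(0)}-Y_1^{(0)}+Y_3^{(0)}\big]+O(z).
\label{Qexp}
\end{align}
By (\ref{Y01}) the first and the last brackets vanish identically, and
\begin{equation}
Q_{\pm\pm}=\frac{2(d+1)}{d-1}\,c(t)+O(z).
\label{Qc}
\end{equation}
The constraints at the boundary therefore set $c=0$ and \emph{leave $M(t)$
arbitrary}. This is where criticality enters. In the last bracket of (\ref{Qexp}),
the first two terms come from the Einstein action and add up to $-M$, while the third
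comes from the Weyl-squared term and equals $+M$. For any other coupling they would
not cancel, and $M$ would have to be constant.

\subsection{The log-free sector II: The exact solution}\label{sec:exact}

We now show that the series belongs to an actual solution. The argument is of the
Fuchsian type used for smooth cosmological singularities in \cite{Rendall}, with the
evolution running in $z$. For later use we include a parameter and take
\begin{equation}
M(t)=M_0+\epsilon M_1(t),\qquad|\epsilon|\leq1,
\label{M}
\end{equation}
where $M_1$ is smooth and is constant on each of the half-lines $t\leq-T$ and
$t\geq T$.

By Borel's lemma there is a smooth function $\hat Y(t,z,\epsilon)$, independent of
$t$ on each half-line, whose Taylor series at $z=0$ is the one just found, with
$c=0$. Put $y=Y-\hat Y$ and $p_\pm=\theta y\pm z\partial_ty$. Then
\begin{equation}
\theta y=\tfrac12(p_++p_-),\qquad
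(\theta\mp z\partial_t)p_\pm=\theta^2y-z^2\partial_t^2y\pm\tfrac12(p_+-p_-).
\label{first}
\end{equation}
Eliminating $\theta^2y-z^2\partial_t^2y$ with (\ref{fuchs}) gives a system for
$W=(y,p_+,p_-)$ of the form
\begin{equation}
z(\partial_z+\lambda_i\partial_t)W_i=G_i(t,z,\epsilon,W),\qquad\lambda_i\in\{0,\pm1\}.
\label{W}
\end{equation}
For small $z$ and $|W|\equiv\max_i|W_i|\leq1$, the function $G$ is smooth with bounded
derivatives. Moreover $G(t,z,\epsilon,0)$ and its derivatives vanish faster than any
power of $z$, because $\hat Y$ solves (\ref{fuchs}) to all orders.

Consider the iteration
\begin{equation}
W_i^{[j+1]}(t,z)=\int_0^zG_i\big(t',z',\epsilon,W^{[j]}(t',z')\big)
\Big|_{t'=t-\lambda_i(z-z')}\frac{dz'}{z'},\qquad W^{[0]}=0 ,
\label{picard}
\end{equation}
and the norms $\|W\|_\nu=\sup z^{-\nu}|W|$. Let $B$ be a Lipschitz constant of $G$ in
$W$. Fix $\nu\geq\max(2B,1)$, and choose $z_0<1$ so small that
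$|G(t,z,\epsilon,0)|\leq\frac\nu2(z/z_0)^\nu$ for $z\leq z_0$. Since
$\int_0^zz'^{\,\nu-1}dz'=z^\nu/\nu$, the map (\ref{picard}) preserves the set
$|W|\leq(z/z_0)^\nu$ and contracts it by a factor $B/\nu\leq\frac12$. The iterates
therefore converge on the strip
\begin{equation}
\mathcal S=\{t\in\mathbb R,\ 0\leq z\leq z_0\}.
\end{equation}

To see that the limit is smooth, let $\partial^\alpha$ be any derivative in
$(t,\epsilon)$ and let $\nu'\geq\nu$. Differentiating (\ref{picard}) gives
\begin{equation}
\|\partial^\alpha W^{[j+1]}\|_{\nu'}\leq\tfrac12\|\partial^\alpha W^{[j]}\|_{\nu'}
+C_{\alpha,\nu'} .
\end{equation}
The constant involves only $G$ and lower derivatives of $W^{[j]}$, so by induction on
$|\alpha|$ it is independent of $j$. All these norms are thus bounded uniformly in
$j$. By the Arzel\`a--Ascoli theorem the limit $W$ is smooth in $(t,\epsilon)$, and all
these derivatives are $O(z^\infty)$. Equation (\ref{W}) then gives the same for the
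derivatives in $z$.

The quantity $\Delta=p_+-p_--2z\partial_ty$ obeys $\theta\Delta=\Delta$ by
(\ref{first}). It is $O(z^\infty)$, so it vanishes, and $Y=\hat Y+y$ solves
(\ref{fuchs}). Every null line in $\mathcal S$ reaches $z=0$, where $Q_{\pm\pm}$
vanishes by (\ref{Qc}). By (\ref{prop}) the constraints hold throughout, and we have a
solution of (\ref{eom}).

For uniqueness, take two smooth solutions of the form (\ref{Y}) on a triangle
$|t-t_0|+z\leq\tau$, $0\le z\le z_0$, with the same $M$ on its base. They have the same
Taylor series, so the difference $\delta W$ of their first-order variables is
$O(z^\infty)$. Integrating along characteristics gives
$\|\delta W\|_\nu\leq(B'/\nu)\|\delta W\|_\nu$ for every $\nu>0$, where $B'$ is a
Lipschitz constant on the compact set of values they take. Hence $\delta W=0$.

Finally, the Ricci tensor of (\ref{warp}) has the off-diagonal component
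\begin{equation}
R_{tz}=\frac{d-1}{\rho}\,\nabla_t\nabla_z\rho=-(d-1)\,\dot M(t)\,z^{d-1}+O(z^d),
\label{Rtz}
\end{equation}
whereas $g_{tz}=0$. We have proved the following.

\medskip\noindent
\emph{For every $D\geq4$, $k=0,\pm1$ and $M(t)$ as in (\ref{M}), there is a unique
log-free solution (\ref{warp}), (\ref{Y}) of Critical Gravity near the boundary with
$m|_{z=0}=M(t)$. It is smooth in $(t,z,\epsilon)$, and its value at $(t,z)$ depends
only on $M$ in the interval $[t-z,t+z]$. It is not Einstein if $M$ is not constant.}
\medskip

An arbitrary smooth $M(t)$ agrees with one of the form (\ref{M}) on any bounded
interval, so this classifies the symmetric log-free solutions locally near the
boundary.

\section{Black holes in the log-free sector}\label{sec:bh}

We now continue the radial waves into the interior. The starting point is a static
solution (\ref{static}) with a non-degenerate horizon, and we treat two cases:
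\begin{itemize}
\item[(i)] $D=4$, with $M_0>0$ if $k=0,1$, or $M_0>-1/(3\sqrt3)$ if $k=-1$;
\item[(ii)] $D\geq5$, with $k=-1$, $M_0=0$ and $M_1$ of compact support.
\end{itemize}
Let $M_\pm$ be the constant values of (\ref{M}) for $\pm t\geq T$. In both cases
(\ref{static}) is a solution for $M=M_0$ and for $M=M_\pm$. In case (ii) all three are
the massless hyperbolic black hole, which is locally AdS.

\subsection{The static regions}

For $M$ near $M_0$ the smallest positive zero $\rho_h$ of $N_M$ is simple. Put
$\kappa(M)=-\frac12N_M'(\rho_h)>0$. Then $e^{-2\kappa z}$ equals $\rho_h-\rho$ times a
smooth positive function of $(\rho,M)$. The static metric therefore extends across
both horizons in the Kruskal coordinates $-e^{-\kappa(t+z)}$ and $e^{\kappa(t-z)}$, and it
does so smoothly in $M$.

By the uniqueness property of section \ref{sec:exact}, the solution in $\mathcal S$
coincides with the static one of parameter $M_+$ where $t-z>T$, and with that of
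parameter $M_-$ where $t+z<-T$. For $\epsilon=0$ it is everywhere the static solution
of parameter $M_0$. We may thus adjoin to $\mathcal S$ the whole regions
\begin{equation}
\mathcal A_+=\{t-z>T\},\qquad\mathcal A_-=\{t+z<-T\},
\end{equation}
with their static metrics.

The surface gravities $\kappa_\pm=\kappa(M_\pm)$ may differ, so we use the null
coordinates
\begin{equation}
U=-e^{-\kappa_+(t+z)},\qquad V=e^{\kappa_-(t-z)} .
\end{equation}
In $\mathcal A_+$, where $V>e^{\kappa_-T}$, the Kruskal coordinates are $U$ and
$V^{\kappa_+/\kappa_-}$. The metric there is smooth in $(U,V,\epsilon)$ across $U=0$, and
we extend $\mathcal A_+$ slightly beyond this line. In the same way $\mathcal A_-$,
where $U<-e^{\kappa_+T}$, extends slightly beyond $V=0$. What remains to be filled is a
bounded region of the $(U,V)$ plane that stays away from the boundary.

\subsection{Crossing the horizons}

At $\epsilon=0$, take an arc of the timelike curve $z=z_0/2$ with one end in
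$\mathcal A_-$ and the other in $\mathcal A_+$. Prolong it smoothly inside
$\mathcal A_+$ until it meets $U=\delta$, and inside $\mathcal A_-$ until it meets
$V=-\delta$, keeping it timelike and away from the boundary. This can be done with
$|U|$ and $|V|$ bounded independently of the small number $\delta>0$. Call the result
$\Gamma$, and let $\mathcal R$ be the compact triangle bounded by $\Gamma$, $U=\delta$ and
$V=-\delta$.

On $\mathcal R$ we have $UV\leq\mathrm{const}\cdot\delta$. We fix $\delta$ so small that
$\mathcal R$ lies in the Kruskal extension of the $M_0$ black hole, where $\rho$ is
finite and positive. We then keep $\Gamma$ and $\mathcal R$ fixed in the $(U,V)$ plane.
For small $\epsilon$ the curve $\Gamma$ still lies in the interior of
$\mathcal S\cup\mathcal A_+\cup\mathcal A_-$. The solution already constructed induces
smooth Cauchy data on it, which differ from those of the $M_0$ black hole by
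$O(\epsilon)$ in every $C^n$ norm.

Writing $\gamma=-e^{2w}dU\,dV$ and $Z=(w,\rho,\varphi)$, equations
(\ref{E1})--(\ref{E3}) take the form
\begin{equation}
\partial_U\partial_VZ=\mathcal F(Z,\partial_UZ,\partial_VZ),
\label{semi}
\end{equation}
with $\mathcal F$ smooth for $\rho>0$. In two dimensions the roles of space and time
can be exchanged. Data on the non-characteristic curve $\Gamma$ therefore define a
Cauchy problem for (\ref{semi}), with domain of determinacy $\mathcal R$ on the inner
side of $\Gamma$.

At $\epsilon=0$ this problem is solved on all of $\mathcal R$ by the static black hole.
For $\epsilon\neq0$, integration along the two null directions gives a Volterra system
for the deviation of $(Z,\partial_UZ,\partial_VZ)$ from that solution. It has a
Lipschitz right-hand side and a source of order $\epsilon$. Since $\mathcal R$ is compact,
Gronwall's inequality keeps all Picard iterates within $O(\epsilon)$ of the background.
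For small $\epsilon$ they converge on the whole of $\mathcal R$ to a unique solution,
which is smooth in $(U,V,\epsilon)$ because the data are; see \cite{CH}, Chapter V.
Each line of constant $U$ or $V$ in $\mathcal R$ meets $\Gamma$, where the constraints
hold. By (\ref{prop}) they hold in all of $\mathcal R$.

We must check that the pieces agree. The solution at a point $p\in\mathcal R$ is
determined within the smaller triangle between $\Gamma$ and the two null lines through
$p$, on which $U\leq U(p)$ and $V\geq V(p)$. If $p$ lies in $\mathcal A_+$,
$\mathcal A_-$ or $\mathcal S$, then so does this triangle. Uniqueness for (\ref{semi})
shows that the solutions coincide on all overlaps.

A bulk point with $U\leq0\leq V$ that is not in $\mathcal A_\pm$ lies either on the
inner side of $\Gamma$, hence in $\mathcal R$, or on its outer side, hence in
$\mathcal S$. The four pieces thus cover a neighbourhood of this whole quadrant. Both
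$U$ and $V$ are non-decreasing along future-directed causal curves. On the boundary,
$U\to0^-$ as $t\to\infty$ and $V\to0^+$ as $t\to-\infty$. So $U<0<V$ is the domain of
outer communication, and $U=0$ and $V=0$ are its future and past event horizons. There
are no closed causal curves, since $U+V$ is a time function. Together with
(\ref{Rtz}), this proves the main result.

\medskip\noindent
\emph{In cases (i) and (ii), for each $M_1$ and all sufficiently small $\epsilon$, Critical
Gravity has a vacuum black hole solution with the following properties.}
\begin{itemize}
\item[(a)] \emph{It is log-free along the entire boundary $\mathbb R\times\Sigma$, with
$m|_{z=0}=M_0+\epsilon M_1(t)$.}
\item[(b)] \emph{It is smooth in a neighbourhood of the domain of outer communication,
of both event horizons, and of their intersection.}
\item[(c)] \emph{It is exactly the static black hole of parameter $M_-$ for $t+z<-T$, and
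that of parameter $M_+$ for $t-z>T$.}
\item[(d)] \emph{It is not Einstein if $\epsilon\neq0$ and $M_1$ is not constant.}
\end{itemize}

\subsection{The truncation of the theory}

These spacetimes describe a wave that leaves the past horizon, reflects off the
boundary and falls through the future horizon. By (\ref{Rtz}) they depart from the
Einstein equations already at first order in $\epsilon$. At that order $S_{\mu\nu}$
solves the linearized Einstein equations on the background \cite{BHRT,LLL}. By the
linearized Birkhoff theorem it has, in the exterior, the form of a diffeomorphism plus
a constant shift of the mass. The shift is zero because $S_{\mu\nu}$ vanishes in
$\mathcal A_+$. The wave is thus a Proca mode, and on these backgrounds no linearization
instability removes it.

In $D=4$ we may choose $M_+\neq M_-$. A Schwarzschild--AdS black hole then turns into
one of a different mass parameter, with no matter present and with a fixed boundary
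metric. No conservation law is violated, since the boundary stress tensor of Critical
Gravity is proportional to the coefficient of the logarithm \cite{JNZ} and vanishes at
all times.

The standard boundary conditions therefore do not reduce Critical Gravity to its
Einstein modes, even when regularity on and outside the horizons is added. In the
symmetric sector of the four-dimensional theory, section \ref{sec:radial} identifies
exactly what is missing. A log-free solution is Einstein near the boundary if and only
if $\dot M=0$. In General Relativity this is a consequence of the field equations,
whereas here it has to be imposed as a further boundary condition.

The black holes were obtained for small amplitude, and for $D\geq5$ only with hyperbolic
horizons. We have not addressed their stability, nor the truncation for spacetimes
without horizons, where an obstruction like that of \cite{MSS} may operate.

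\begin{thebibliography}{99}
\bibitem{LuPope} H.~L\"u and C.~N.~Pope, \emph{Critical gravity in four dimensions},
arXiv:1101.1971.
\bibitem{Deser} S.~Deser, H.~Liu, H.~L\"u, C.~N.~Pope, T.~\c{C}.~\c{S}i\c{s}man and
B.~Tekin, \emph{Critical points of $D$-dimensional extended gravities}, arXiv:1101.4009.
\bibitem{PR} M.~Porrati and M.~M.~Roberts, \emph{Ghosts of critical gravity},
arXiv:1104.0674.
\bibitem{AGH} E.~Ay\'on-Beato, G.~Giribet and M.~Hassa\"{\i}ne, \emph{Critical gravity
waves}, arXiv:1207.0475.
\bibitem{AF} M.~Alishahiha and R.~Fareghbal, \emph{$D$-dimensional log gravity},
arXiv:1101.5891.
\bibitem{GGST} \.{I}.~G\"ull\"u, M.~G\"urses, T.~\c{C}.~\c{S}i\c{s}man and B.~Tekin,
\emph{AdS waves as exact solutions to quadratic gravity}, arXiv:1102.1921.
\bibitem{MP} T.~M\'alek and V.~Pravda, \emph{Type III and N solutions to quadratic
gravity}, arXiv:1106.0331.
\bibitem{GST} M.~G\"urses, T.~\c{C}.~\c{S}i\c{s}man and B.~Tekin, \emph{New exact
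solutions of quadratic curvature gravity}, arXiv:1204.2215.
\bibitem{KMPP} M.~Kuchynka, T.~M\'alek, V.~Pravda and A.~Pravdov\'a, \emph{Almost
universal spacetimes in higher-order gravity theories}, arXiv:1810.02178.
\bibitem{HT} M.~Henneaux and C.~Teitelboim, \emph{Asymptotically anti-de Sitter spaces},
Commun.\ Math.\ Phys.\ \textbf{98} (1985) 391.
\bibitem{LLL} H.~Liu, H.~L\"u and M.~Luo, \emph{On black hole stability in critical
gravities}, arXiv:1104.2623.
\bibitem{AP} L.~Apolo and M.~Porrati, \emph{Nonlinear dynamics of parity-even tricritical
gravity in three and four dimensions}, arXiv:1206.5231.
\bibitem{BHRT} E.~A.~Bergshoeff, O.~Hohm, J.~Rosseel and P.~K.~Townsend, \emph{Modes of
log gravity}, arXiv:1102.4091.
\bibitem{JNZ} N.~Johansson, A.~Naseh and T.~Zojer, \emph{Holographic two-point functions
for 4d log-gravity}, arXiv:1205.5804.
\bibitem{GKP} G.~Giribet, M.~Kleban and M.~Porrati, \emph{Topologically massive gravity at
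the chiral point is not chiral}, arXiv:0807.4703.
\bibitem{MSS} A.~Maloney, W.~Song and A.~Strominger, \emph{Chiral gravity, log gravity and
extremal CFT}, arXiv:0903.4573.
\bibitem{CBD} G.~Comp\`ere, S.~de Buyl and S.~Detournay, \emph{Non-Einstein geometries in
chiral gravity}, arXiv:1006.3099.
\bibitem{MSP} H.~Maeda, R.~\v{S}varc and J.~Podolsk\'y, \emph{Decreasing entropy of
dynamical black holes in critical gravity}, arXiv:1805.00026.
\bibitem{PPPS} V.~Pravda, A.~Pravdov\'a, J.~Podolsk\'y and R.~\v{S}varc, \emph{Exact
solutions to quadratic gravity}, arXiv:1606.02646.
\bibitem{Rendall} A.~D.~Rendall, \emph{Fuchsian analysis of singularities in Gowdy
spacetimes beyond analyticity}, Class.\ Quantum Grav.\ \textbf{17} (2000) 3305.
\bibitem{CH} R.~Courant and D.~Hilbert, \emph{Methods of Mathematical Physics}, Vol.~II,
Interscience, 1962.
\end{thebibliography}

\end{document}
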